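\documentclass[aps,preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\allowdisplaybreaks

\begin{document}
\title{QCD Sum Rules for $f_B$ to All Orders in $\beta_0\alpha_s$ with Exact Dependence on the $b$-Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum rules for $f_B$ from the pseudoscalar and the chiral correlator were compared at next-to-leading order by Wu, Yu, Chen and Han. At finite $b$-quark mass their perturbative part is known today up to $\alpha_s^2$, and the quark-condensate term up to $\alpha_s$. We calculate the terms $\alpha_s^{k+1}\beta_0^k$ of both contributions for every $k$, in closed form and with no expansion in $1/m_b$. The result reproduces the $n_l^2$ parts of the four known four-loop moments and determines those of all higher moments. In the static limit it also reproduces the corresponding two- and three-loop terms of the condensate coefficient. With the $\overline{\rm MS}$ mass and fixed sum-rule parameters, the new terms up to $\alpha_s^3$ lower $f_B$ from the pseudoscalar sum rule by about $9$ MeV, mostly through the quark condensate. Terms with fewer powers of $\beta_0$ are not calculated.
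\end{abstract}

\maketitle

Leptonic decays and mixing of $B$ mesons test the Standard Model only as far as the hadronic matrix elements are known. The most basic of them is the decay constant, $(m_b+m_q)\langle0|\bar q i\gamma_5b|B\rangle=m_B^2f_B$ with $q=u,d$. Its most precise value, $190.0\pm1.3$ MeV, comes from lattice QCD \cite{flag}. The QCD sum rules \cite{svz} give an independent determination. Using the next-to-leading order (NLO) expressions \cite{nlo} and the pole mass, Wu, Yu, Chen and Han \cite{wu} found $172^{+23}_{-25}$ MeV and $214^{+26}_{-34}$ MeV from two different correlators. Analyses at next-to-next-to-leading order (NNLO) with the $\overline{\rm MS}$ mass give $210\pm19$ MeV \cite{jl} and $207^{+17}_{-9}$ MeV \cite{gkpr}. In both, the renormalization scale is one of the two largest sources of error.

A sum rule equates the operator product expansion (OPE) of a correlator to a dispersion integral over hadronic states, so it requires the OPE spectral density over a finite range of $s$. At finite mass, the $\alpha_s^2$ term of the perturbative density is known from Pad\'e approximants \cite{cs} and from a threshold expansion \cite{cm}. At order $\alpha_s^3$ four low-energy moments are available \cite{mm}, but the density is not. The coefficient of the quark condensate is known to order $\alpha_s$ \cite{jl,gkpr}. In the static limit $m_b\to\infty$ more is known: the condensate coefficient to three loops \cite{cg} and the perturbative part to four loops \cite{g4}.

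At order $\alpha_s^{k+1}$ each coefficient is a polynomial of degree $k$ in the number $n_l$ of massless flavours. Its leading term is gauge invariant, and it is customarily written in terms of $\beta_0=11-2n_l/3$ \cite{bg,bbb}. Such terms have been obtained to all orders for the static correlator \cite{bb,g4,g26}, for the massless scalar correlator \cite{bkm} and for moments of equal-mass correlators \cite{gs}. To our knowledge they have not been obtained for the heavy-light correlator at finite mass, which is the case needed for $f_B$. It is the purpose of this paper to derive them.

As in Ref.~\cite{wu}, we consider
\begin{equation}
\Pi(q^2)=i\int d^4x\,e^{iqx}\langle0|T\{j(x)j^\dagger(0)\}|0\rangle
\end{equation}
for the pseudoscalar current and for the chiral current,
\begin{equation}
j_{\rm I}=\bar m\,\bar q i\gamma_5b,\qquad j_{\rm II}=\bar m\,\bar q(1+\gamma_5)b .
\end{equation}
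The $\overline{\rm MS}$ mass $\bar m$ makes both currents scale independent. We set $m_q=0$. The scalar and pseudoscalar correlators then differ only in the sign of the chirality-odd condensates, and the chiral correlator is their sum. We denote the pole mass by $m$, the Borel parameter by $M^2$ and the continuum threshold by $s_0$, and we write
\begin{equation}
\sigma=\frac1x=\frac{s}{m^2},\quad \delta=\sigma-1,\quad v=1-x,\quad \tau=\frac{m^2}{M^2},\quad
\epsilon_k=\frac{C_F\alpha_s(\mu)}{\pi}\left(\frac{\beta_0\alpha_s(\mu)}{4\pi}\right)^k .
\end{equation}

With all leading powers of $\beta_0$ included, the first correlator gives (sum rule I)
\begin{equation}
f_B^2\frac{m_B^4}{m^2}e^{-m_B^2/M^2}=e^{-\tau}\Big[P_0-\bar m\langle\bar qq\rangle\Big(1+\sum_{k\ge0}\epsilon_kr_k\Big)+P_4+P_5+P_6\Big],\label{sr1}
\end{equation}
and the second one, with its own threshold, gives (sum rule II)
\begin{equation}
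f_B^2\frac{m_B^4}{m^2}e^{-m_B^2/M^2}=2e^{-\tau}\big[P_0+P_4+P_6\big].\label{sr2}
\end{equation}
Here
\begin{equation}
P_0=\frac{3m^4}{8\pi^2}\int_0^{\delta_0}d\delta\;\delta\,v\,e^{-\tau\delta}\Big[1+\sum_{k\ge0}\epsilon_k\rho_k(\delta)\Big],\qquad\delta_0=\frac{s_0}{m^2}-1 .\label{P0}
\end{equation}
The duality assumptions are those of Ref.~\cite{wu}; in particular, sum rule II counts the scalar mesons as continuum. The higher condensates are also unchanged: $P_4=\frac1{12}\langle\frac{\alpha_s}{\pi}GG\rangle$, $P_5=-\frac{m}{2M^2}(1-\frac\tau2)\langle\bar qg_s\sigma\!\cdot\! Gq\rangle$ and $P_6=-\frac{16\pi\alpha_s}{27M^2}(1-\frac\tau4-\frac{\tau^2}{12})\langle\bar qq\rangle^2$.

Our result is a pair of generating functions ${\cal B}$ and ${\cal C}$ for the coefficients,
\begin{equation}
\{\rho_k,\,r_k\}=\frac14\,\frac{d^k}{du^k}\left[\Big(\frac{e^{5/3}\mu^2}{m^2}\Big)^u\{{\cal B},\,{\cal C}\}\right]_{u=0}.\label{gen}
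\end{equation}
With the abbreviations
\begin{equation}
u_1=1-u,\quad u_2=2-u,\quad \eta=\frac1u+\frac{x}{u_1},\quad S=\frac{\sin\pi u}{\pi},\quad N=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)},
\end{equation}
they are
\begin{align}
{\cal B}&=\frac{2N}{u}\left[\frac{3u-1}{uu_1}-\frac{3(3+u)}{u_2}\right]-4\eta N\Phi+2S\,\delta^{-2u}\,Y,\label{B}\\
{\cal C}&=\frac{6uN}{u_1u_2}-6S\int_0^{\delta_0}\frac{d\delta\,e^{-\tau\delta}}{\delta^{1+2u}}\left[\frac{vA_0}{u}+\frac{u_1(1+x)A_0+2A_1}{(1+u)u_2}\right].\label{C}
\end{align}
The integral in Eq.~(\ref{C}) converges for $u<0$. It is continued to $u\ge0$ by subtracting and adding back its leading term at $\delta=0$. In Eq.~(\ref{B}),
\begin{align}
N\Phi&=\pi\cot(2\pi u)\,(\delta v)^{-u}-\frac{N}{2u}\,{}_2F_1(1,u;1+2u;v),\label{Phi}\\
Y&=-2\eta\kappa+p_UU_1+p_0A_0+p_1\sigma A_1+\frac{q_1(A_0-\sigma A_1)+q_2(A_0-A_1)}{\delta},\label{Y}
\end{align}
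and the rational coefficients are
\begin{align}
p_U&=\frac{8-10u}{u_1u_2}+\frac{2x}{u_1}-\delta\,\frac{(1+u)(2-4u+3u^2)}{uu_1u_2},\nonumber\\
p_0&=\frac1{u^3}+\frac3{2u^2}+\frac{15}{4u}+\frac2{u_1}-\frac5{4u_2}+\frac1{u_2^2},\label{p}\\
p_1&=-\frac1{u^2}-\frac1{2u}-\frac2{u_1}+\frac9{2u_2},\qquad q_1=\frac{2(3-2u)}{u_1u_2^2},\qquad q_2=\frac2{u_1^2}.\nonumber
\end{align}
To define the remaining functions, let $\bar a=1-a$, $y=1+\delta a$ and $T(a)=\int_a^1dw\,(w-a)^{-u}/w$. Then
\begin{equation}
A_j=\int_0^1da\,(a\bar a)^{-u}y^{u-j},\quad U_j=\int_0^1da\,a^{-u}y^{u-j}T,\quad \kappa=\int_0^1\frac{da}{\bar a}\,a^{-u}y^uT.\label{masters}
\end{equation}

These functions have series in $v$ which converge for all $s>m^2$:
\begin{align}
A_0&=B_0\,x^{-u}\sum_{j\ge0}\frac{u\,b_j}{u-j}v^j,& A_1&=B_0\,x^{1-u}\sum_{j\ge0}b_jv^j,\nonumber\\
U_1&=B_0\,x^{1-u}\sum_{j\ge0}e_jv^j,& \kappa&=x^{-u}\Big[\kappa_0-uB_0\sum_{j\ge0}\frac{e_jv^{j+1}}{j+1}\Big].\label{series}
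\end{align}
Here $B_0=B(u_1,u_1)$, $B$ is the Euler beta function, $e_{-1}=0$ and
\begin{equation}
b_j=\frac{(u_1)_j^2}{(2u_1)_j\,j!},\qquad e_j=\frac{b_j+(j-u)e_{j-1}}{j+1-2u},\qquad \kappa_0=\sum_{j\ge0}\frac{B(j+u_1,u_1)}{j+1-2u}.
\end{equation}
The first line of Eq.~(\ref{series}) follows from Euler's integral for ${}_2F_1$. The second line follows from
\begin{equation}
\partial_\delta\big(\delta^{1-2u}U_1\big)=\delta^{-2u}A_1,\qquad \sigma\,\partial_\delta\kappa=u(\kappa-U_1).\label{ode}
\end{equation}
The first of these equations is obtained by expanding in $\delta$ and using $\int_0^1da\,a^{j-u}T=B(j+u_1,u_1)/(j+1-2u)$, and the second from $\sigma a/y=1-\bar a/y$. Up to $k=2$ one needs only $(1-2u)\kappa_0/B_0=\zeta_2\,(1-2u)^2+(1-2u)^2\,[5\zeta_3u+\frac{31}{2}\zeta_4u^2+O(u^3)]$.

We now derive Eqs.~(\ref{B}) and (\ref{C}), in units $m=1$ and with $h=C_F\alpha_s/4\pi$. We use the dispersive method of Refs.~\cite{sv,bbb}. A chain of quark loops changes the Euclidean gluon propagator from $1/l^2$ to $1/(l^2)^{1+u}$, which is a superposition of propagators of mass $\lambda$. Let the relative one-gluon correction calculated with such a mass be $hF(\lambda^2)$, where $F$ is finite at $\lambda=0$ and decreases like $1/\lambda^2$, up to logarithms, at infinity. Then the generating function in the sense of Eq.~(\ref{gen}) is
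\begin{equation}
\widetilde F(u)=-S\int_0^\infty\frac{d\lambda^2}{(\lambda^2)^{1+u}}F(\lambda^2),\qquad-1<{\rm Re}\,u<0.\label{mellin}
\end{equation}
The terms of $F$ can be transformed separately, by splitting the integration range and continuing each part in $u$. Pure powers and logarithms of $\lambda^2$ then give zero, while
\begin{equation}
-\ln(A+z\lambda^2)\to\frac1u\,z^uA^{-u},\qquad\frac1{A+z\lambda^2}\to z^uA^{-1-u}.\label{rules}
\end{equation}
It suffices to treat the scalar current. For the perturbative density, $F=2\,{\rm Re}\,V+R$ is the sum of a virtual and a real correction.

Firstly, we calculate the virtual correction $V=V_\Gamma-V_m+\frac12(V_b+V_q)$. Its parts come from the vertex, from the mass factor in the current and from the two on-shell field renormalizations. In Feynman gauge, up to constants independent of $\lambda$,
\begin{align}
V_m&=-2\int_0^1dz\,(2-z)\ln D_1,\qquad V_b=2\int_0^1dz\Big[z\ln D_1+\frac{2z\bar z(2-z)}{D_1}\Big],\qquad V_q=\ln\lambda^2,\nonumber\\
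V_\Gamma&=\int_0^1dz\,\bar z\int_0^1da\Big[-8\ln D_2+\frac{2\delta z+2a\bar z-4\bar z^2H}{D_2}\Big],\label{virt}
\end{align}
where $\bar z=1-z$, $D_1=\bar z^2+z\lambda^2$, $D_2=\bar z^2H+z\lambda^2$ and $H=a(\sigma a-\delta)-i0$. At large $\lambda$ the coefficients of $\ln\lambda^2$ in $V$ add up to $-4+3+\frac12+\frac12=0$. A Pauli--Villars subtraction of the gluon propagator preserves the Ward identities and fixes the constant by $V(\infty)=0$. Hence Eq.~(\ref{mellin}) applies, and Eq.~(\ref{rules}) gives
\begin{align}
\widetilde V_m&=\frac{6N}{uu_2},\qquad\widetilde V_b=-(1+u)\widetilde V_m,\qquad\widetilde V_q=0,\nonumber\\
\widetilde V_\Gamma&=\frac{N}{u_1}\int_0^1da\Big[\frac{4(1-2u)}{u}H^{-u}+\Big(2a-\frac{1+u}{u}\,\delta\Big)H^{-1-u}\Big].
\end{align}
Let $I=\int_0^1da\,aH^{-1-u}$. Integrating the derivatives of $H^{-u}$ and $aH^{-u}$, we find
\begin{equation}
\delta\int_0^1da\,H^{-1-u}=\frac1u+2\sigma I,\qquad(1-2u)\int_0^1da\,H^{-u}=1+u\delta I,
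\end{equation}
so that $\widetilde V_\Gamma=N(3u-1)/(u^2u_1)-2\eta N\sigma I$. We write $I$ as an integral over $(0,\infty)$, which is a beta function, minus an integral over $(1,\infty)$, which is hypergeometric:
\begin{equation}
\sigma I=x^u(-v-i0)^{-2u}\,\frac{\Gamma(1-u)\Gamma(2u)}{\Gamma(1+u)}-\frac1{2u}\,{}_2F_1(1,u;1+2u;v).
\end{equation}
The real part is $\Phi$ of Eq.~(\ref{Phi}). Thus $2\,{\rm Re}\,\widetilde V$ equals the first two terms of Eq.~(\ref{B}).

Secondly, we calculate the real correction. Let $p$, $p'$ and $l$ be the momenta of the heavy quark, the light quark and the gluon, and put $D=(p+l)^2-1$, $K=(p'+l)^2$ and $L=l^2=\lambda^2$. Emission from the heavy quark, emission from the light quark and their interference give
\begin{align}
R&=\frac2{\delta^2}\int dD\,dK\left[\frac{DK-\delta L-2(\delta-D)}{D^2}+\frac{DK-\delta L}{K^2}+2\,\frac{(\delta-D)(\delta-K)-K+L}{DK}\right]\nonumber\\
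&=\frac2{\delta^2}\int dD\,dK\,(W_0+LW_1),
\end{align}
where
\begin{equation}
W_0=\frac{\delta^2+(\delta-D-K)^2}{DK}-\frac{2\delta}{D^2},\qquad W_1=\frac2{DK}-\frac{\delta}{D^2}-\frac{\delta}{K^2}.
\end{equation}
The calculation becomes short if the integral (\ref{mellin}) over $L$ is done first. At fixed $D$ and $K$, the extreme values of $L$ occur when the quarks are collinear in the rest frame of $q$. With $y=\sqrt\sigma\,(p^0\pm|\vec p\,|)$ one then has $K=\sigma+1-y-\sigma/y$ and $L=K-(\delta-D)(1-1/y)$. Setting $y=1+\delta a$ and $D=\delta w$, we obtain
\begin{equation}
K=\frac{\delta^2a\bar a}{y},\qquad L=\frac{\delta^2a(w-a)}{y},\qquad K'=\frac{dK}{da}=\delta\Big(\frac{\sigma}{y^2}-1\Big),\qquad\frac{K'}{K}=\frac1a-\frac1{\bar a}-\frac\delta y.
\end{equation}
Each $K$ corresponds to two values of $a$. The one with $K'>0$ gives the upper limit of $L$, and the one with $K'<0$ gives the lower limit. A negative limit must be replaced by $L=0$, which contributes nothing for $u<0$. The two limits therefore combine into a single integral,
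\begin{equation}
\widetilde R=\frac{2S}{\delta}\int_0^1da\,K'\int_a^1dw\left[\frac{L^{-u}}{u}W_0-\frac{L^{1-u}}{u_1}W_1\right]\equiv2S\,\delta^{-1-2u}X.
\end{equation}

It remains to show that $X=\delta\,Y$. Let $E=\bar a^{1-u}/u_1$. The integrals of $(w-a)^{-u}$ with the weights $w$, $1$, $1/w$ and $1/w^2$ are $(a+u_1\bar a/u_2)E$, $E$, $T$ and $(uT+u_1E)/a$, respectively. Hence $X=\int_0^1da\,a^{-u}y^u(c_TT+c_EE)$ with
\begin{align}
c_T&=K'\Big[\frac{K}{u\delta}-\frac2u-\frac2{\delta a}+\frac{\delta a}{y}\Big]+\frac{2\delta K'}{K}\Big[\frac1u+\frac{a^2}{u_1y}\Big],\nonumber\\
c_E&=K'\Big[\frac2u-\frac{2u_1}{u\delta a}-\frac{\delta a}{y}\Big]-\frac{\delta K'}{K}\Big[\frac{2u_1+\bar a}{uu_2}+\frac{2a}{u_1y}\Big].
\end{align}
Denote by $A_*$ and $U_*$ the integrals $A_0$ and $U_0$ with an extra factor $1/a$. Partial fractions give $X=X_T+X_E/u_1$, where
\begin{align}
X_T={}&\frac1u\Big[U_{-1}-(\sigma+1)(U_0-\sigma U_2)-\sigma^2U_3+2\delta(U_0-\sigma U_2-\delta U_1+u_1U_*)\Big]\nonumber\\
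&+\delta\big[(1+2\sigma)U_1-U_0+3\sigma U_2-\sigma U_3\big]+\frac2{u_1}(U_0+vU_1-U_2)-2\delta\eta\kappa,\nonumber\\
X_E={}&\frac{u_1(3-u)}{uu_2}A_{-1}+\Big[\frac2{u_1}-\frac{4u_1}{u}-\frac{\delta u_1^2}{uu_2}\Big]A_0-\frac{3-2u}{uu_2}\,\sigma A_1\nonumber\\
&+\Big[\frac{4-3u}{u}\,\sigma-\frac{3-u}{u_1}\Big]\sigma A_2+\sigma^2A_3+\delta\,\frac{7-8u+2u^2}{uu_2}(\sigma A_1-A_*).\label{X}
\end{align}
Since $(a^uT)'=-a^{u-1}\bar a^{-u}$, integration by parts gives
\begin{equation}
(u_1-j)U_j-(u-j)U_{j+1}=A_j,\qquad2uU_*=u\delta U_1-A_*.\label{ibpU}
\end{equation}
The derivatives of $(a\bar a)^{1-u}y^{u-j}$ for $j=0,1,2$, and that of $a^{-u}\bar a^{1-u}y^u$, integrate to zero. This gives
\begin{gather}
u_2A_{-1}=(\sigma+1)A_0-u\sigma A_1,\qquad\sigma A_2=A_0,\nonumber\\
\sigma^2A_3=A_{-1},\qquad uA_*=u\sigma A_1-u_1A_0.\label{ibpA}
\end{gather}
All boundary terms vanish for $u<0$. Equation (\ref{ibpU}) for $j=-1,0,1,2$ and Eq.~(\ref{ibpA}) eliminate every function from Eq.~(\ref{X}) except $\kappa$, $U_1$, $A_0$ and $A_1$. Collecting their coefficients, we obtain $X=\delta\,Y$ with $Y$ as in Eqs.~(\ref{Y}) and (\ref{p}). This completes the derivation of Eq.~(\ref{B}).

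Thirdly, we calculate the coefficient of $\bar m\langle\bar qq\rangle$ from the forward amplitude on a light quark of zero momentum. The tree diagram is proportional to $1/\Delta$, where $\Delta=1-q^2$. In Euclidean notation, with heavy-quark denominator $D_E=l^2+2l\cdot q+\Delta$, the only integral needed is
\begin{equation}
J(w)=\int\frac{d^4l}{\pi^2}\frac1{(l^2)^{1+w}D_E}=\frac1w\int_0^1dz\,\Big[\frac{z}{\bar z(\bar z+z\Delta)}\Big]^w=\frac{\pi}{\sin\pi w}\,{}_2F_1(w,1+w;2;1-\Delta).\label{J}
\end{equation}
Integrals without $D_E$ are scaleless. Relative to the tree diagram, and in units of $h$, there are four contributions.
\begin{itemize}
\item The two vertex corrections have the integrand $2(4l^2+2l\cdot q)/[(l^2)^{2+u}D_E]$ and give $6J(u)-2\Delta J(u+1)$.
\item Gluon exchange between the light-quark legs gives $4\Delta J(u+1)$.
\item The heavy-quark self-energy gives $2J(u)-[4J(u)-2J(u-1)]/\Delta$.
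\item Expressing the bare mass through $m$, in the propagator and in the two mass factors not absorbed in $\bar m\langle\bar qq\rangle$, gives $-2\widetilde V_m(1-1/\Delta)$.
\end{itemize}
The one-loop matrix element of $\bar qq$ has to be subtracted. It is proportional to $\ln\lambda^2$ and removes the logarithm of the amplitude at both ends of the $\lambda$ range, so that Eq.~(\ref{mellin}) applies. Its own transform is zero. The sum is
\begin{equation}
C(\Delta)=8J(u)+2\Delta J(u+1)-\frac{4J(u)-2J(u-1)}{\Delta}-\frac{12N}{uu_2}\Big(1-\frac1\Delta\Big).\label{CD}
\end{equation}

Near threshold,
\begin{equation}
J(w)=\frac{\Gamma(w)\Gamma(1-2w)}{\Gamma(2-w)}\Big[1+\frac{1+w}{2}\Delta+O(\Delta^2)\Big]+O(\Delta^{1-2w}).
\end{equation}
The terms $1/\Delta$ in Eq.~(\ref{CD}) therefore cancel, and $C(0)=6uN/(u_1u_2)$ for $u<0$. This is the residue of $C/\Delta$ at its pole, and it is the first term of Eq.~(\ref{C}). On the cut $\Delta=-\delta$, the substitution $z=xy$ in Eq.~(\ref{J}) gives
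\begin{equation}
\frac1\pi\,{\rm Im}\,J(w)=\frac{\sin\pi w}{\pi w}\,x\,\delta^{1-2w}A_0\big|_{u\to w}.
\end{equation}
Partial fractions, Eq.~(\ref{ibpA}) and the integral of the derivative of $a^{1-u}\bar a^{-u}y^u$ give
\begin{equation}
A_0\big|_{u\to u-1}=\frac{u_1}{u_2\delta^2}\big[(\sigma+1)A_0-2\sigma A_1\big],\qquad A_0\big|_{u\to u+1}=2\sigma A_1-\frac{u_1}{u}(\sigma+1)A_0.
\end{equation}
With these relations, $e^{-\tau\delta}\,{\rm Im}(C/\Delta)/\pi$ becomes the integrand of Eq.~(\ref{C}), including the factor $-6S$. This completes its derivation.

Fourthly, we integrate Eq.~(\ref{B}) over $s$. The moments
\begin{equation}
{\cal M}_n(u)=\int_1^\infty d\sigma\,\delta^2\sigma^{-n-3}\,{\cal B},\qquad n\ge1,
\end{equation}
enter the power-moment version of the sum rule \cite{gkpr}, and they allow a comparison with four-loop results. Define
\begin{equation}
\Omega=uS\delta^{1-2u}U_1-N,\qquad Z=N\Big(\Phi+\frac1{2u}\Big)+S\delta^{-2u}(\kappa+\delta U_1-U_*),
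\end{equation}
together with $p_0'=p_0-u_1/u^3$, $p_1'=p_1+1/u^2$ and $p_2=(1-2u+3u^2)/(u_1u_2)$. Equation (\ref{B}) becomes
\begin{align}
{\cal B}={}&-\widetilde V_m\Big(2-\frac4\delta\Big)-4\eta Z+\frac2u\Big[\frac{12}{u_2\delta}-\frac{x}{u_1}-p_2\Big]\Omega\nonumber\\
&+\frac{2S}{\delta^{2u}}\Big[\Big(p_0'-\frac{x}{u^2}\Big)A_0+\Big(p_1'\sigma+\frac1{uu_1}\Big)A_1+\frac{q_1(A_0-\sigma A_1)+q_2(A_0-A_1)}{\delta}\Big].\label{B2}
\end{align}
Take $0<u<\frac12$. Let $c_t$, $g_t$, $\omega_t$ and $z_t$ be the integrals $S\int_1^\infty d\sigma\,\sigma^{-t-1}f$ for $f=S\delta^{1-2u}A_1$, $S\delta^{1-2u}A_0$, $\Omega$ and $Z$. Gauss's summation theorem, applied to Eqs.~(\ref{series}) and (\ref{ode}), gives
\begin{equation}
c_t=\frac{\Gamma^2(t+u)}{\Gamma^2(u)\Gamma^2(t+1)},\qquad g_t=\frac{t\,c_t}{t+u-1},\qquad\omega_t=\frac ut\sum_{j\ge0}(c_{j+t}-c_j).
\end{equation}
Thus $\omega_t=-(u/t)\sum_{j<t}c_j$ for positive integer $t$. Differentiating Gauss's sum with respect to its parameters gives $\omega_0=-2\Gamma^2(1+u)/\Gamma(1+2u)$.

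From Eqs.~(\ref{Phi}) and (\ref{ode}) and from $\partial_\delta A_*=uA_1$,
\begin{equation}
\delta\,\partial_\delta Z+u(2-v)Z=\frac v2\Big[\Omega+S\delta^{-2u}\Big(\sigma A_1+\frac{u_1}{u}A_0\Big)\Big],
\end{equation}
which turns into
\begin{equation}
(t+1-u)z_{t+1}=(t+u)z_t-\frac{\omega_t+(2+t/u)c_t}{2(t+1)}.\label{rec}
\end{equation}
The initial value is $z_0=0$. To see this, keep only the term $2\delta^2/(DK)$ in $W_0$, and replace the bracket in $V_\Gamma$ by $2\delta/D_2$. These are the cuts of the scalar two-loop diagram with five propagators, and their transforms add up to $-4Z/u$. The spectral density of that diagram is therefore proportional to $xZ$. The diagram converges and falls like $(-q^2)^{-1-u}$, so its spectral density integrates to zero.

With $\nabla f_t=f_t-f_{t+1}$, every moment is now a finite expression:
\begin{align}
{\cal M}_n={}&\frac{4(n-1)\widetilde V_m}{n(n+1)(n+2)}+\frac2S\bigg\{-\frac2u\nabla^2z_n-\frac2{u_1}\nabla^2z_{n+1}\nonumber\\
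&+\frac1u\Big[\frac{12}{u_2}\nabla\omega_{n+1}-\frac1{u_1}\nabla^2\omega_{n+1}-p_2\nabla^2\omega_n\Big]+p_0'\nabla g_{n+1}-\frac{\nabla g_{n+2}}{u^2}\nonumber\\
&+p_1'\nabla c_n+\frac{\nabla c_{n+1}}{uu_1}+q_1(g_{n+2}-c_{n+1})+q_2(g_{n+2}-c_{n+2})\bigg\}.\label{mom}
\end{align}

\begin{table}
\centering
\begin{tabular}{|c||c|c|c||c|c|}
\hline
~$n$~ & $m_0$ & $m_1$ & $m_2$ & ~this work~ & ~Ref.~\cite{mm}~\\
\hline\hline
1 & ~2.3599~ & ~$-4.8687$~ & ~8.8104~ & 0.44150 & 0.441495\\ \hline
2 & 1.3400 & 0.4563 & 3.7802 & 0.71130 & 0.711301\\ \hline
3 & 0.6915 & 0.7962 & 2.4058 & 0.52148 & 0.5215\\ \hline
4 & 0.3967 & 0.6569 & 1.6820 & 0.36976 & 0.36976\\ \hline
5 & 0.2479 & 0.5019 & 1.2341 & 0.26831 & --\\ \hline
\end{tabular}
\caption{The expansion ${\cal M}_n=m_0+m_1u+m_2u^2+\dots$ of Eq.~(\ref{mom}). The last two columns give the coefficient of $C_FT_F^2n_l^2$ in the four-loop moment $C_n^{s,(3)}$, for the pole mass and $\mu=m$.}\label{tabmom}
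\end{table}

The following four checks use information which did not enter the derivation.
\begin{itemize}
\item Check (A): NLO. Put $f=1+\ln x/v$ and ${\rm Li}={\rm Li}_2(-\delta)$. For $u\to0$ one has $\kappa\to\zeta_2$, $\delta U_1\to-{\rm Li}$ and
\begin{gather*}
A_0/B_0=1-uf-u^2[(1+2/\delta){\rm Li}+2-f]+\dots,\\
\sigma A_1/B_0=(1-f)(1-2u)-2u\,{\rm Li}/v+\dots,\\
{}_2F_1(1,u;1+2u;v)=x^{-u}(1+2u^2{\rm Li}+\dots).
\end{gather*}
The poles of Eq.~(\ref{B}) at $u=0$ cancel, and
\begin{equation}
\rho_0=\frac94+\frac{\pi^2}{3}+2\,{\rm Li}_2(-\delta)-\Big(\frac32+v+\ln x\Big)\ln\delta-\frac{\ln x}{v}.
\end{equation}
By the dilogarithm identities this is the function $\rho(x)$ of Ref.~\cite{wu}. For $\delta_0\to\infty$, Eq.~(\ref{C}) gives $r_0=\frac32[1-e^\tau\Gamma(0,\tau)]$. After the change of mass scheme in Eq.~(\ref{msbar}) below, this is Eq.~(3.2) of Ref.~\cite{jl}.

\item Check (B): four loops. In the normalization of Refs.~\cite{cs,mm}, the low-energy moments are $C_n^s=2\int d\sigma\,\delta^2\sigma^{-n-3}(1+\sum_k\epsilon_k\rho_k)$. Putting $\beta_0\to-\frac43T_Fn_l$, the coefficient of $(\alpha_s/\pi)^3C_FT_F^2n_l^2$ is $\frac19$ of the coefficient of $u^2$ in $e^{5u/3}{\cal M}_n$. Table \ref{tabmom} shows agreement with all four values of Maier and Marquard.

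\item Check (C): static limit. For $\tau\to\infty$ at fixed $\delta_0$, the second term of Eq.~(\ref{C}) becomes $6\tau^{2u}\Gamma(1-u)/[(1+u)(1-2u)\Gamma(1+u)]$. With $L_\tau=\ln(\mu\tau e^{\gamma_E}/m)$, its contribution to $\sum_k\epsilon_kr_k$ is
\begin{equation}
6h\Big[1+\frac{\beta_0\alpha_s}{4\pi}\Big(2L_\tau+\frac83\Big)+\Big(\frac{\beta_0\alpha_s}{4\pi}\Big)^2\Big(4L_\tau^2+\frac{32}{3}L_\tau+\frac{109}{9}\Big)+\dots\Big].
\end{equation}
These are the leading powers of $n_l$ in Eq.~(37) of Ref.~\cite{cg}. The first term of Eq.~(\ref{C}) is the matching factor between QCD and the static theory.

\item Check (D): all orders. The chiral Ward identity forbids corrections to the coefficient of $\bar m\langle\bar qq\rangle$ at $q^2=0$. There $\Delta=1$ and $J(u\pm1)=-J(u)$, so Eq.~(\ref{CD}) indeed vanishes for every $u$.
\end{itemize}

Equation (\ref{B2}) also shows how the choice of the quark mass matters. Near $u=\frac12$ one has $\kappa\simeq U_1\simeq\pi/(1-2u)$, and the poles cancel within $Z$ and within $\Omega$. Only the first term is singular, ${\cal B}\simeq8(2/\delta-1)/(1-2u)$. With the pole mass, $\rho_k$ therefore grows like $2^kk!$ throughout the duality interval. This is the renormalon of the pole mass \cite{bb,bsuv}.

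To pass to the $\overline{\rm MS}$ mass at $\mu=\bar m$ we use $m=\bar m(1+\sum_k\epsilon_kd_k)$, where $d_0=1$, $d_1=4.6862$ and $d_2=17.623$ \cite{bbb}. At leading order in $\beta_0$ this amounts to $m\to\bar m$ and
\begin{equation}
\rho_k\to\bar\rho_k=\rho_k+d_k\Big(2-\frac4\delta\Big),\qquad r_k\to\bar r_k=r_k+2d_k(1-\tau).\label{msbar}
\end{equation}
The change cancels the poles at $u>0$ of the term with $\widetilde V_m$ in Eq.~(\ref{mom}), and the remaining terms have no pole at any positive half-integer $u$. So the two masses, although formally equivalent as noted in Ref.~\cite{wu}, lead to very different truncated series.

\begin{table}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$j$ & 0 & 1 & 2 & 3 & 4 & 5\\
\hline\hline
$s_{-1,j}$ & 3 & 0 & $-1$ & $-0.667$ & $-0.500$ & $-0.400$\\ \hline
$s_{0,j}$ & 32.659 & $-5$ & $-4.833$ & $-3.222$ & $-2.450$ & $-1.993$\\ \hline
$s_{1,j}$ & 71.956 & $-45.326$ & $-12.155$ & $-8.309$ & $-6.505$ & $-5.434$\\ \hline
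$t_{0,j}$ & 26.159 & $-9$ & $-6.167$ & $-3.889$ & $-2.950$ & $-2.420$\\ \hline
$t_{1,j}$ & 57.670 & $-47.993$ & $-7.476$ & $-4.967$ & $-3.832$ & $-3.191$\\ \hline
$t_{2,j}$ & ~137.79~ & ~$-137.98$~ & ~$-32.33$~ & ~$-21.43$~ & ~$-17.13$~ & ~$-14.66$~\\ \hline
\end{tabular}
\caption{Coefficients of the expansion (\ref{thr}) of $\rho_0$, $\rho_1$ and $\rho_2$.}\label{tabthr}
\end{table}

\begin{table}
\centering
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
$(\tau,\delta_0)$ & mass & $\langle\rho_0\rangle$ & $\langle\rho_1\rangle$ & $\langle\rho_2\rangle$ & $r_0$ & $r_1$ & $r_2$\\
\hline\hline
~$(7.3,\,0.64)$~ & ~pole~ & 7.99 & 37.1 & 220 & 1.32 & 11.0 & 90\\ \hline
$(3.2,\,0.90)$ & pole & 6.91 & 26.3 & 135 & 1.14 & 7.6 & 50\\ \hline
$(3.2,\,0.90)$ & $\overline{\rm MS}$ & ~$-1.00$~ & ~$-10.8$~ & ~$-4.5$~ & ~$-3.26$~ & ~$-13.0$~ & ~$-27$~\\ \hline
\end{tabular}
\caption{Coefficients of the sum rules. The averages are taken with the weight of Eq.~(\ref{P0}). The last row follows from the second by Eq.~(\ref{msbar}), with $\langle2-4/\delta\rangle=-7.916$.}\label{tabnum}
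\end{table}

Finally, we illustrate the size of the new terms. For $\mu=m$ and $\ell=-\ln(\delta v)$, Eqs.~(\ref{B}) and (\ref{series}) give
\begin{equation}
\rho_k=\frac{k!}{4}\sum_{j\ge0}v^j\Big[t_{k,j}+\sum_{i=1}^{k+1}s_{k-i,j}\frac{\ell^i}{i!}\Big],\label{thr}
\end{equation}
with the coefficients of Table \ref{tabthr}. The sum rules need only $v<0.5$, where the series converges quickly. Table \ref{tabnum} lists the integrated coefficients. They were evaluated by hand from the series, with a six-point Gauss rule in $\sqrt\delta$. We take $\beta_0=25/3$ and $m_B=5.279$ GeV.

The first row corresponds to the parameters of Ref.~\cite{wu} for sum rule I: $m=4.68$ GeV, $M^2=3.0$ GeV$^2$ and $s_0=35.9$ GeV$^2$. For $\alpha_s=0.22$ the series in $P_0$ is $1+0.75+0.51+0.44+\dots$. The two terms after NLO together exceed the NLO term, so an NLO value of $f_B$ with the pole mass has a large truncation error. This extends the NNLO observation of Ref.~\cite{jl}.

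The last row is close to the parameters of Ref.~\cite{jl}: $\bar m=4.21$ GeV, $M^2=5.54$ GeV$^2$ and $s_0=33.7$ GeV$^2$. We take $\alpha_s(\bar m)=0.225$ and $\langle\bar qq\rangle(\bar m)=-0.022$ GeV$^3$. The leading-order perturbative and quark-condensate terms then contribute $0.0373$ GeV$^2$ and $0.0132$ GeV$^2$ to $f_B^2$ in sum rule I. Three entries of this row are absent from the NNLO analyses \cite{jl,gkpr}:
\begin{equation}
\epsilon_2\langle\bar\rho_2\rangle\simeq-0.010,\qquad\epsilon_1\bar r_1\simeq-0.19,\qquad\epsilon_2\bar r_2\simeq-0.06.
\end{equation}
At fixed $M^2$ and $s_0$, and for $f_B\simeq210$ MeV, they shift $f_B$ by about $-1$, $-6$ and $-2$ MeV. Their sum is comparable to the scale uncertainty of $\pm10$ MeV quoted in Ref.~\cite{jl}. Only the first kind of term occurs in sum rule II. The dependence on the mass is essential here: keeping only the threshold term $j=0$ of Eq.~(\ref{thr}) would give $\langle\bar\rho_2\rangle\simeq+37$ instead of $-4.5$.

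These shifts are not a new determination of $f_B$, and they do not bring the sum rules to the precision of the lattice. We have not readjusted $s_0$ to the meson mass. Moreover, the terms with fewer powers of $\beta_0$ need not be small; in the static limit the leading powers alone approximate the full perturbative coefficients poorly \cite{g4}. Our terms should therefore be added to the complete lower-order results and should not replace them.

In summary, Eqs.~(\ref{B}) and (\ref{C}) extend both sum rules for $f_B$ to all orders in $\beta_0\alpha_s$, with exact dependence on the $b$-quark mass. They give the highest power of $n_l$ in the perturbative density, which is new from order $\alpha_s^3$ on, and in the quark-condensate coefficient, which is new from order $\alpha_s^2$ on. Equation (\ref{mom}) gives the same terms for every low-energy moment. With the $\overline{\rm MS}$ mass the largest of the new terms evaluated here multiplies the quark condensate. Its complete $\alpha_s^2$ coefficient at finite mass is thus the natural next step for sum rule I.

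\end{document}
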